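\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\bf Proof:\quad}}
\newcommand{\eop}{\hfill\rule{2.2mm}{2.2mm}\par\vspace{1ex}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{On the Carleson embedding theorem for Zen spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacob, Partington and Pott showed that the Carleson measures for a Zen space can be
recognised by testing on Carleson squares, or on powers of reproducing kernels. We give a
short proof of their theorem, based on Jensen's inequality and one explicit exponential
weight. It needs no decomposition of the measure, maximal function, covering lemma or
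interpolation theorem, and it does not assume the classical Carleson theorem. All exponents
$0<p<\infty$ are treated at once, with an explicit constant. The Laplace--Carleson embedding
theorem for weighted $L^2$ spaces follows.
\end{abstract}

{\bf 2020 Subject Classification.} 30H10, 30H20, 44A10.

\section{Introduction and Notation}

Carleson's embedding theorem says that the Hardy space $H^p$ of the right half-plane $\CC_+$
embeds boundedly in $L^p(\CC_+,\mu)$ exactly when the $\mu$-measure of a square resting on
the imaginary axis is at most a constant times its side (see \cite{garnett,nik}). Jacob,
Partington and Pott \cite[Theorem 2.1]{jpp} extended this to the Zen spaces. These are the
Bergman spaces of measures that are invariant under vertical translation and doubling at the
boundary, and they include the Hardy spaces and the standard weighted Bergman spaces.

The difficult part of their theorem is the sufficiency of the condition on squares, and our
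purpose is to prove it directly. We bound $\log|f(z)|$ by an average of $\log|f|$ over the
vertical lines to the left of $z$, and insert an exponential weight before applying Jensen's
inequality. The condition on squares shows that the weight costs only a factor $e$. Once the
weight is there, the integral in $z$ is controlled by $\int_0^\infty \tau e^{-\tau}\,d\tau$.

Section~\ref{sec:zen} discusses the earlier proofs and gives the new one. In
Section~\ref{sec:applic} we deduce the embedding theorem for the Laplace transform.

\medskip

For a bounded interval $I\subset i\RR$, the {\em Carleson square} over $I$ is
\[
   Q_I=\{x+iy:\ 0\le x<|I|,\ iy\in I\}.
\]
The side on the axis is included, since the measure defining the Hardy space lives there;
a measure $\mu$ on $\CC_+$ gives this side no mass. We write
\[
   k_\lambda(z)=\frac1{2\pi}\,\frac1{z+\overline\lambda}\quad(\lambda\in\CC_+),
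   \qquad
   P_a(t)=\frac1\pi\,\frac a{a^2+t^2}\quad(a>0)
\]
for the reproducing kernel of $H^2(\CC_+)$ and the Poisson kernel. The latter satisfies
$\int_\RR P_a=1$ and $P_a*P_b=P_{a+b}$.

Two facts about analytic functions are used. One is the sub-mean value inequality for $|f|^p$
on discs. The other is that, if $g$ is bounded and analytic on an open half-plane containing
$\overline{\CC_+}$, then
\begin{equation}\label{eq:pj}
   \log|g(x+iy)|\le\int_\RR P_{x-r}(y-t)\log|g(r+it)|\,dt\qquad(0\le r<x).
\end{equation}
This is the inequality $\log|G(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|G(e^{i\theta})|\,d\theta$
for bounded analytic functions on the disc, transferred by a M\"obius map
(see \cite[Chapter II]{garnett}).

\section{The embedding theorem for weighted Bergman spaces}\label{sec:zen}

The proof in \cite{jpp} first replaces the measure defining the space by one carried by a
sequence of vertical lines. A recursion over a tiling of the half-plane then splits $\mu$ into
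one piece for each line, and Carleson's theorem is applied to every piece. Pel\'aez and
R\"atty\"a \cite{pr2} characterised the embeddings $A^p_\omega\to L^q(\mu)$ for doubling radial
weights on the disc and all $p,q$. For $p=q$ they use a non-tangential maximal function,
together with either a distribution function estimate or a stopping time. The shortest earlier
route known to us is that of \cite[Chapter 2]{pr1} and \cite[Section 3]{pelaez}. There a power
of $|f|$ is dominated pointwise by a weighted maximal function of H\"ormander type, which is
in turn bounded by a covering argument and Marcinkiewicz interpolation.

The proof below replaces this machinery by Lemma~\ref{lem:main}. Its weight, the exponential
of an integral over the points nearer to the boundary than $z$, is adapted from Jones's
explicit solution of the $\overline\partial$ and interpolation problems \cite{jones}; see also
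Havin's appendix to \cite{koosis}. For the Hardy space our argument may be regarded as a dual
form of that construction. Petermichl, Treil and Wick \cite{ptw} also prove Carleson's theorem
with an exponential weight, by way of Green's formula and a lemma of Uchiyama. Estimating the
inner product of two kernels is familiar from the Vinogradov--Senichkin test \cite{nik}, and
inserting compensating factors in a geometric mean is P\'olya's device for Carleman's
inequality \cite[Theorem 334]{hlp}.

What we add is the observation that, when Jensen's inequality is used, the weight need not be
the modulus of an analytic function. It can therefore be chosen separately on each vertical
line, and this allows an arbitrary doubling measure to be treated like a point mass.

\subsection{Carleson measures on Zen spaces}

Fix a positive regular Borel measure $\tilde\nu$ on $[0,\infty)$ and put
$F(t)=\tilde\nu([0,t))$. We assume that, for some $R\ge1$,
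\begin{equation}\tag{$\Delta_2$}
   0<F(2t)\le R\,F(t)<\infty\qquad(t>0).
\end{equation}
Define $\nu$ on $\overline{\CC_+}$ by $d\nu(r+it)=d\tilde\nu(r)\,dt$, so that
$\nu(Q_I)=|I|\,F(|I|)$. For $0<p<\infty$, the {\em Zen space} $A^p_\nu$ consists of the
analytic functions $f$ on $\CC_+$ with
\[
   \|f\|^p_{A^p_\nu}=\sup_{\eps>0}\int|f(z+\eps)|^p\,d\nu(z)<\infty .
\]
(The supremum equals $\int|f|^p\,d\nu$; see Subsection~\ref{sec:remarks}.) Unless a domain is
shown, integrals in $\nu$ are over $\overline{\CC_+}$ and integrals in $\mu$ are over $\CC_+$.

\begin{theorem}[{\cite[Theorem 2.1]{jpp}} for $p\ge1$]\label{thm:zen}
Let $\mu$ be a positive Borel measure on $\CC_+$, let $0<p<\infty$, and let $N\in\NN$ satisfy
$2^{Np}>2R$. The following are equivalent:
\begin{enumerate}
\item $A^p_\nu$ is contained in $L^p(\CC_+,\mu)$, and the inclusion is bounded.
\item For some $B>0$ and all $\lambda\in\CC_+$,
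\[
   \int|k_\lambda^N|^p\,d\mu\le B\int|k_\lambda^N|^p\,d\nu .
\]
\item For some $C>0$ and all Carleson squares, $\mu(Q_I)\le C\,\nu(Q_I)$.
\end{enumerate}
If the third condition holds, then
\begin{equation}\label{eq:bound}
   \int|f|^p\,d\mu\le 4eR^2C\,\|f\|^p_{A^p_\nu}\qquad(f\in A^p_\nu).
\end{equation}
\end{theorem}

Condition 3 involves neither $p$ nor $N$. Hence each of the other two conditions holds for all
permitted values of these parameters as soon as it holds for one.

\medskip

\proof The first two implications are the usual ones, as in \cite{jpp}.

\medskip

$1\Rightarrow2$. Put $s=Np$, so that $2^{1-s}R<1$ and $s>1$, and let $\lambda=a+ib$. We
integrate along vertical lines, and then cut $[0,\infty)$ at the points $2^ja$, $j\ge0$:
\begin{equation}\label{eq:test}
\begin{split}
   \int\frac{d\nu(z)}{|z+\overline\lambda|^{s}}
   &=c_s\int_{[0,\infty)}(r+a)^{1-s}\,d\tilde\nu(r)\\
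   &\le c_s\,a^{1-s}F(a)\Big(1+\sum_{j\ge0}2^{j(1-s)}R^{j+1}\Big)
   =c\,a^{1-s}F(a).
\end{split}
\end{equation}
Here $c_s=\int_\RR(1+t^2)^{-s/2}\,dt$, and $c<\infty$ depends only on $s$ and $R$. Since
$|k_\lambda(z+\eps)|$ increases to $|k_\lambda(z)|$ as $\eps\downarrow0$, we have
$\|k_\lambda^N\|^p_{A^p_\nu}=\int|k_\lambda^N|^p\,d\nu<\infty$. So the embedding may be
applied to $k_\lambda^N$.

\medskip

$2\Rightarrow3$. Given $I$, let $a=|I|$ and let $ib$ be the midpoint of $I$. Then
$|z+\overline\lambda|\le3a$ on $Q_I$, and \eqref{eq:test} gives
\[
   \mu(Q_I)\le(3a)^s\int\frac{d\mu(z)}{|z+\overline\lambda|^{s}}
   \le3^sBc\,aF(a)=3^sBc\,\nu(Q_I).
\]

$3\Rightarrow1$. Condition 3 makes $\mu$ $\sigma$-finite, so Tonelli's theorem is available.
For $z=x+iy\in\CC_+$, define a function on $\overline{\CC_+}$ by
\[
   K_z(r+it)=\frac{\chi_{[0,x/2)}(r)}{F(x/2)}\,P_{x-r}(y-t).
\]
Then $K_z\,d\nu$ is a probability measure.

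\begin{lemma}\label{lem:main}
Suppose that $A>0$ and
\begin{equation}\label{eq:pair}
   \int_{\{\re\zeta\le\re z\}}\Big(\int K_zK_\zeta\,d\nu\Big)\,d\mu(\zeta)\le A
   \qquad(z\in\CC_+).
\end{equation}
If $g$ is bounded and analytic on an open half-plane containing $\overline{\CC_+}$, then
\[
   \int|g|^p\,d\mu\le eA\int|g|^p\,d\nu .
\]
\end{lemma}

\noindent{\bf Proof of the lemma:}\quad
Dividing $\mu$ by $A$, we may take $A=1$. Put
\[
   \psi_z(\omega)=\int_{\{\re\zeta\le\re z\}}K_\zeta(\omega)\,d\mu(\zeta)\in[0,\infty]
   \qquad(\omega\in\overline{\CC_+}),
\]
so that \eqref{eq:pair} reads $\int\psi_zK_z\,d\nu\le1$. Averaging \eqref{eq:pj} over
$r\in[0,x/2)$ with respect to $\tilde\nu$ gives $\log|g(z)|\le\int\log|g|\,K_z\,d\nu$. Hence
\[
   \log|g(z)|^p-1\le\int\big(\log|g|^p-\psi_z\big)K_z\,d\nu ,
\]
and Jensen's inequality for the exponential function yields
\begin{equation}\label{eq:jensen}
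   |g(z)|^p\le e\int|g(\omega)|^p\,e^{-\psi_z(\omega)}K_z(\omega)\,d\nu(\omega).
\end{equation}
(If $g(z)=0$ this is trivial; otherwise all the integrals above are finite.)

Now fix $\omega$ and write $dm(z)=K_z(\omega)\,d\mu(z)$. Then $\psi_z(\omega)$ is the
$m$-measure of the strip $\{0<\re\zeta\le\re z\}$. The set $\{z:\psi_z(\omega)\le\tau\}$, if
not empty, is therefore the union of an increasing sequence of strips of $m$-measure at most
$\tau$. So it has $m$-measure at most $\tau$, and
\begin{equation}\label{eq:damp}
   \int e^{-\psi_z(\omega)}K_z(\omega)\,d\mu(z)
   =\int_0^\infty e^{-\tau}\,m\{z:\psi_z(\omega)\le\tau\}\,d\tau
   \le\int_0^\infty\tau e^{-\tau}\,d\tau=1 .
\end{equation}
Integrate \eqref{eq:jensen} with respect to $\mu$ and use \eqref{eq:damp}.
\eop

We check \eqref{eq:pair}. Let $\zeta=\xi+i\eta$ with $0<\xi\le x$. Since $P_a*P_b=P_{a+b}$,
and $P_a\le2P_x$ for $x\le a\le2x$,
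\begin{equation}\label{eq:inner}
   \int K_zK_\zeta\,d\nu
   =\frac1{F(x/2)F(\xi/2)}\int_{[0,\xi/2)}P_{x+\xi-2r}(y-\eta)\,d\tilde\nu(r)
   \le\frac{2P_x(y-\eta)}{F(x/2)} .
\end{equation}
For each $n\ge0$, those $\zeta$ with $2nx\le|y-\eta|\le2(n+1)x$ lie in two Carleson squares of
side $2x$. Each square has $\mu$-measure at most $2xCF(2x)\le2xCR^2F(x/2)$. The left side of
\eqref{eq:pair} is thus at most
\[
   8xCR^2\sum_{n\ge0}P_x(2nx)=\frac{8CR^2}\pi\sum_{n\ge0}\frac1{1+4n^2}
   \le\frac{8CR^2}\pi\Big(1+\frac{\pi^2}{24}\Big)\le4CR^2 ,
\]
and the lemma applies with $A=4CR^2$.

Finally, let $f\in A^p_\nu$ and $\delta>0$. If $x>2\delta$ and $0\le r<\delta$, the sub-mean
value inequality on the disc of radius $\delta$ about $z=x+iy$ gives
\[
   \pi\delta^2|f(z)|^p\le\int_{x-2\delta}^{x+\delta}\int_\RR|f(r+\eps+it)|^p\,dt\,d\eps .
\]
Integration over $r\in[0,\delta)$ with respect to $\tilde\nu$ shows that
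$\pi\delta^2F(\delta)|f(z)|^p\le3\delta\|f\|^p_{A^p_\nu}$. Thus $f$ is bounded on each
half-plane $\re z>2\delta$, and we may take $g=f(\cdot+\eps)$ in the lemma:
\[
   \int|f(z+\eps)|^p\,d\mu(z)\le4eR^2C\,\|f\|^p_{A^p_\nu}\qquad(\eps>0).
\]
Letting $\eps\to0$, we obtain \eqref{eq:bound} from Fatou's lemma.
\eop

\subsection{Norms and constants}\label{sec:remarks}

{\bf Remark.} In \cite{jpp} the norm is written as $(\int|f|^p\,d\nu)^{1/p}$, with boundary
values on $i\RR$ if $\tilde\nu(\{0\})>0$. This agrees with our definition. Indeed, let
$f\in A^p_\nu$ and $M(r)=\int_\RR|f(r+it)|^p\,dt$. Applied to the translates of $f$,
inequality \eqref{eq:pj} and Jensen's inequality show that $M$ is non-increasing on
$(0,\infty)$. By Fatou's lemma, $M(r+\eps)$ then increases to $M(r)$ as $\eps\downarrow0$, for
every $r>0$. If $\tilde\nu(\{0\})>0$, then $f\in H^p(\CC_+)$ and the same holds at $r=0$.
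Monotone convergence gives the claim.

\medskip

\noindent{\bf Remark.} Doubling entered the proof of $3\Rightarrow1$ only through the
inequality $F(2x)\le R^2F(x/2)$. For any $\tilde\nu$ with $0<F(t)<\infty$ for all $t>0$, the
condition $\mu(Q_I)\le C|I|F(|I|/4)$ therefore implies
$\int|f|^p\,d\mu\le4eC\|f\|^p_{A^p_\nu}$.

\medskip

\noindent{\bf Remark.} When $\tilde\nu$ is the unit mass at $0$, we have $R=1$ and recover
Carleson's theorem. In this case the integral in \eqref{eq:inner} equals $P_{x+\xi}(y-\eta)$,
which is at most $2|k_z(\zeta)|^2/\|k_z\|^2_{H^2}$. If
$\int|k_z|^2\,d\mu\le B\|k_z\|_{H^2}^2$ for all $z$, we may thus take $A=2B$, and we get
$\int|f|^p\,d\mu\le2eB\|f\|^p_{H^p}$. The constant $2e$ is the one found for the disc in
\cite{ptw}.

\section{An application}\label{sec:applic}

For completeness we deduce the Laplace--Carleson embedding theorem, by the argument of
\cite{jpp}. With $\tilde\nu$ as in Theorem~\ref{thm:zen}, put
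\[
   w(t)=2\pi\int_{[0,\infty)}e^{-2rt}\,d\tilde\nu(r)\quad(t>0),
   \qquad
   \LL h(z)=\int_0^\infty e^{-zt}h(t)\,dt .
\]
The weight $w$ is finite, because $(\Delta_2)$ allows $F$ only polynomial growth. We write
$L^2_w$ for $L^2((0,\infty),w(t)\,dt)$.

\begin{theorem}[{\cite[Theorem 2.4]{jpp}}]
Let $\mu$ be a positive Borel measure on $\CC_+$, let $N\in\NN$ satisfy $4^N>2R$, and put
$h_\lambda(t)=t^{N-1}e^{-\lambda t}$. The following are equivalent:
\begin{enumerate}
\item $\LL$ maps $L^2_w$ boundedly into $L^2(\CC_+,\mu)$.
\item For some $B>0$ and all $\lambda\in\CC_+$,
      $\int|\LL h_\lambda|^2\,d\mu\le B\|h_\lambda\|^2_{L^2_w}$.
\item For some $C>0$ and all Carleson squares, $\mu(Q_I)\le C\,\nu(Q_I)$.
\end{enumerate}
If the third condition holds, then $\|\LL\|^2\le4eR^2C$.
\end{theorem}

\proof Let $h\in L^2_w$. Since $w(t)\ge2\pi F(\delta)e^{-2\delta t}$, the function
$e^{-\delta t}h(t)$ is square integrable for every $\delta>0$, and so $\LL h$ is analytic on
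$\CC_+$. Plancherel's theorem on each vertical line gives
\[
   \int|\LL h(z+\eps)|^2\,d\nu(z)=\int_0^\infty|h(t)|^2e^{-2\eps t}w(t)\,dt .
\]
Hence $\LL$ is an isometry of $L^2_w$ into $A^2_\nu$. The same identity holds for $h_\lambda$,
whose transform $(2\pi)^N(N-1)!\,k_{\overline\lambda}^N$ lies in $A^2_\nu$ by \eqref{eq:test};
so $h_\lambda\in L^2_w$. Now $1\Rightarrow2$ is clear, while $2\Rightarrow3$, $3\Rightarrow1$
and the norm estimate follow from Theorem~\ref{thm:zen} with $p=2$.
\eop

\end{document}
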